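# On the zeros and deterministic computation of volumes of sections of the cross-polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a_1,\dots,a_n$ span $\mathbb R^d$ and let $K=\{x:\sum_j|\langle a_j,x\rangle|\le 1\}$. Such polytopes are the central sections of the cross-polytope or, equivalently, the polars of zonotopes. We construct a deterministic algorithm that approximates the volume of $K$ within relative error $\epsilon$ in quasi-polynomial time. There are no assumptions on the sparsity, size or conditioning of the vectors $a_j$. We also prove that $\int\exp\{-\sum_j w_j|\langle a_j,x\rangle|\}\,dx\ne0$ whenever $|\arg w_j|<\pi/4$ for all $j$, and that $\pi/4$ is the best possible constant. Both results rest on an induction that keeps certain complex numbers within a fixed angle. The algorithm extends to central sections of the $\ell^p$ ball for $1\le p\le2$.

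## 1. Introduction and the main results

The volume of a convex body can be approximated in randomized polynomial time [DFK91]. It is a long-standing open problem whether randomness can be dispensed with when the body is a polytope given explicitly. We solve this problem, in quasi-polynomial time, for all central sections of the cross-polytope.

Throughout, $a_1,\dots,a_n\in\mathbb R^d$ are non-zero vectors, $n\ge2$, and $Q$ is a real positive semidefinite $d\times d$ matrix such that $Q+\sum_j a_ja_j^T$ is positive definite. For $w\in\mathbb C^n$ with $\operatorname{Re}w_j>0$, we define
$$Z(w)=\int_{\mathbb R^d}\exp\Big\{-\frac12\langle Qx,x\rangle-\sum_{j=1}^n w_j|\langle a_j,x\rangle|\Big\}\,dx .$$
If $Q=0$, then
$$Z(1,\dots,1)=d!\operatorname{vol}K,\qquad\text{where}\quad K=\Big\{x\in\mathbb R^d:\ \sum_{j=1}^n|\langle a_j,x\rangle|\le1\Big\}.$$
To approximate a positive number *within relative error* $\epsilon$ means to compute its logarithm within additive error $\epsilon$.

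Our main result is as follows.

**(1.1) Theorem.** *There is a deterministic algorithm which, given rational $Q,a_1,\dots,a_n$ of total bit length $L$ and $0<\epsilon<1$, approximates $Z(1,\dots,1)$ within relative error $\epsilon$ in time*
$$L^{O(1)}\exp\Big\{O\Big(\ln^4\frac n\epsilon\Big)\Big\}.$$
*In particular, it approximates $\operatorname{vol}K$. The implied constants are absolute.*

The proof is in Section 3. Its main ingredient, developed in Section 2, also locates the complex zeros of $Z$.

**(1.2) Theorem.** *We have $Z(w)\ne0$ provided*
$$|\arg w_j|<\frac\pi4\qquad\text{for}\quad j=1,\dots,n.$$
*Moreover, if $0<\theta<\pi/2$ and $|\arg w_j|<\theta/2$ for all $j$, then*
$$|Z(w)|\ \ge\ \exp\Big\{-\frac{n\theta}{2\cos\theta}\Big\}\,Z(|w_1|,\dots,|w_n|).\tag{1.2.1}$$

Theorem 1.2 is proved in Section 4. In Section 5 we show that $\pi/4$ cannot be increased. In Section 6 we deduce the following from Theorem 1.1.

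**(1.3) Corollary.** *Fix a rational $1\le p\le2$. For rational vectors $a_1,\dots,a_n$ of total bit length $L$ that span $\mathbb R^d$, the volume of*
$$\Big\{x\in\mathbb R^d:\ \sum_{j=1}^n|\langle a_j,x\rangle|^p\le1\Big\}$$
*can be approximated deterministically within relative error $\epsilon$ in time $L^{O(1)}\exp\{O_p(\ln^8(n/\epsilon))\}$.*

We do not settle the problem for arbitrary polytopes, and our running time is not polynomial. We now compare the results with earlier work.

### (1.4) Convex geometry and computer science: computing volumes

If a body is accessed only through an oracle, a deterministic algorithm needs exponentially many queries to find its volume within a constant factor [El86], [BF87]. In that model, the algorithm of Dadush and Vempala [DV13] achieves a factor of $(1+\delta)^d$ in $(1/\delta)^{O(d)}$ time, which is essentially optimal.

These lower bounds do not apply to explicit polytopes, but few deterministic algorithms are known for them. Barvinok and Rudelson [BR24] estimate the volume of a section of the non-negative orthant within a factor exponential in the number of equations. Arbitrarily small relative error was achieved by Gamarnik and Smedira [GS23], Bencs and Regts [BeR24], and Guo and N [GN25]. Their polytopes come from graphs of bounded degree and are truncated so as to be close to a box. The recent algorithms of [Yi26] and [YZ26] do not require bounded degree, but they treat other problems, under assumptions of diffuse or weak interaction.

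For the polytope $K$, Lewis weights [CP15] and Ball's inequality [Bal91] give a factor of $e^{O(d)}$ in polynomial time. To our knowledge, no deterministic algorithm was known to achieve even a constant factor in subexponential time. Theorem 1.1 applies to every $K$, with no perturbative assumption.

### (1.5) Statistical physics: gradient fields

Let the vectors $a_j$ be the signed incidence vectors of the edges of a connected graph, with the coordinate of one vertex deleted, and let $Q=0$. Then $Z(w)$ is the partition function of the solid-on-solid model with real heights and energy $\sum_{\{u,v\}}w_{uv}|x_u-x_v|$. Theorem 1.2 gives a zero-free sector for the couplings, in the spirit of Lee and Yang, which is the same for all graphs. Theorem 1.1 approximates this partition function for all graphs and all positive rational couplings.

For $Q=I$, the integral $Z$ is a Gaussian expectation of the kind considered in Theorem 1.2 of [Ba24]. That theorem allows arbitrary Lipschitz interactions, but needs them to be sparse and weak. We allow one kind of interaction, which may be dense and arbitrarily strong.

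### (1.6) The method

We follow Barvinok [Ba24] in seeking a complex domain on which a Taylor series can be truncated. He proves that a partition function does not vanish by an induction in which a single angle $\theta$ controls the rotation of the relevant complex numbers at every stage. The angle does not deteriorate as the induction proceeds, which lets him assemble Gaussian variables from many small steps. A truncated Taylor series then gives an algorithm.

We apply an induction on angles to the steps of a random iteration that samples the weights of a Gaussian mixture. Since the arguments of the weights never leave $[-\theta,\theta]$, the outcome is a holomorphic function of the noise. We take the Taylor expansion in the noise, rather than in the temperature. As in [Ba24], the gain is a square root: $r$ small random steps rotate a weight by about $\sqrt r$ times the size of one step. This lets us cut the iteration into polylogarithmically many blocks, each of which needs only limited independence.

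Several other ingredients are borrowed.

- The Gaussian representation (2.1.1) is classical in the study of sections, see [MP88] and [NT20]. The convexity of the resulting field was used by Brydges and Spencer [BS12].
- Lemma 2.2 is a quantitative form of the half-plane property of determinants [C+04].
- Lemma 2.5 follows the Bakry–Émery method, with a reduction to one coordinate as in [Le01].
- Combining many small steps of limited independence with Taylor's formula is a technique from pseudorandomness [Ka11], [C+21].
- For spin systems, Markov chains were derandomized in [F+23] and extended to complex parameters in [L+25], by different arguments.

## 2. An iteration that controls the angles

In Sections 2–4, all implied constants are absolute.

### (2.1) The Gaussian representation

If $g$ is a standard Gaussian variable, then
$$e^{-|y|}=\mathbf E\exp\{-y^2/2g^2\}\qquad\text{for}\quad y\in\mathbb R.$$
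Let $\nu$ be the distribution of $t=-\ln g^2$. It has density $(2\pi)^{-1/2}\exp\{-(t+e^{-t})/2\}$. We define
$$M(t)=Q+\sum_{j=1}^ne^{t_j}a_ja_j^T,\qquad f(t)=\ln\frac{\det M(t)}{\det M(0)},\qquad \ell_j(t)=\partial_jf(t)=e^{t_j}a_j^TM(t)^{-1}a_j .$$
Integrating over $x$, we get
$$Z(1,\dots,1)=\frac{(2\pi)^{d/2}}{\sqrt{\det M(0)}}\int_{\mathbb R^n}e^{-f/2}\,d\nu^n.\tag{2.1.1}$$
For $0\le\kappa\le1/2$, let $\mu_\kappa$ be the probability measure on $\mathbb R^n$ with density proportional to $e^{-U}$, where
$$U(t)=\frac12\sum_{j=1}^n(t_j+e^{-t_j})+\kappa f(t).$$
For $0<\theta<\pi/2$, let
$$\Pi_\theta=\{t\in\mathbb C^n:\ |\operatorname{Im}t_j|\le\theta\ \text{ for all } j\}.$$

**(2.2) Lemma.**

1. *The matrix $M(t)$ is invertible on $\Pi_\theta$, so $f$ extends holomorphically to a neighborhood of $\Pi_\theta$. For $t\in\Pi_\theta$ and $y_j=\operatorname{Im}t_j$, we have*
$$|\ell_j(t)|\le\frac1{\cos\theta}\qquad\text{and}\qquad-\frac{\theta-y_j}{4\cos^2\theta}\le\operatorname{Im}\ell_j(t)\le\frac{\theta+y_j}{4\cos^2\theta}.$$
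2. *For real $t$, we have $0\le\ell_j(t)\le1$. The Hessian $H$ of $f$ has non-positive off-diagonal entries, non-negative row sums, and diagonal entries at most $1/4$. In particular, $H$ is positive semidefinite and $|H_{jk}|\le1/4$.*

*Proof.* For $0\ne v\in\mathbb C^d$, the number
$$\bar v^TM(t)v=\bar v^TQv+\sum_k e^{t_k}|a_k^Tv|^2$$
is non-zero and has argument in $[-\theta,\theta]$. Hence $M(t)$ is invertible.

Let $M_j(t)=M(t)-e^{t_j}a_ja_j^T$. If $M_j(0)$ is singular, then $M_j(t)$ is singular for all $t$. In that case $\det M(t)$ is proportional to $e^{t_j}$, so $\ell_j=1$.

Otherwise, the argument above applies to $M_j(t)$. For $v=M_j(t)^{-1}a_j$, the complex conjugate of $a_j^Tv$ is $\bar v^TM_j(t)v$. Therefore $\rho=e^{t_j}a_j^Tv$ satisfies
$$y_j-\theta\le\arg\rho\le y_j+\theta.$$
Since $\det M=(1+\rho)\det M_j$, we have
$$\ell_j=\frac\rho{1+\rho}\qquad\text{and}\qquad\operatorname{Im}\ell_j=\frac{|\rho|\sin(\arg\rho)}{|1+\rho|^2}.$$
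The angle between $1$ and $\rho$ is at most $2\theta$. Projecting onto its bisector, we obtain
$$|1+\rho|\ge(1+|\rho|)\cos\theta\ge2\sqrt{|\rho|}\cos\theta.$$
Part (1) follows.

For real $t$ we have $\rho>0$, so $0\le\ell_j\le1$. Next,
$$H_{jk}=\delta_{jk}\ell_j-e^{t_j+t_k}\big(a_j^TM^{-1}a_k\big)^2.$$
Hence $H_{jj}=\ell_j(1-\ell_j)$ and $\sum_kH_{jk}=e^{t_j}a_j^TM^{-1}QM^{-1}a_j\ge0$. This proves Part (2). ∎

### (2.3) The iteration

Let $N\ge n$ be an integer exceeding a sufficiently large absolute constant. We set
$$T=\lceil48\ln N\rceil,\qquad\eta=N^{-10},\qquad S=2T/\eta,\qquad q=\lceil13\log_2N\rceil.$$

First we discretize the Gaussian distribution. Cut $\mathbb R$ into $2^q$ intervals of equal standard Gaussian measure. In each interval, take the endpoint nearest to $0$ and round it towards $0$ to a rational number, with error at most $2^{-q}$, symmetrically about the origin. Let $\gamma$ be the number so assigned to the interval containing a standard Gaussian variable $g$. Then $\gamma$ is symmetric, can be generated from $q$ random bits, and satisfies
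$$|\gamma|\le\min\{|g|,\sqrt{2q}\}\qquad\text{and}\qquad\mathbf E|g-\gamma|=O(\sqrt q\,2^{-q})=O(\eta).\tag{2.3.1}$$
Let $\xi^m_j$, for $0\le m<S$ and $1\le j\le n$, be independent copies of $\sqrt{2\eta}\,\gamma$. We call them the *noise*. Note that $|\xi^m_j|\le1$.

The *iteration* is
$$x^0=0,\qquad x^{m+1}=\Psi(x^m)+\xi^m,\qquad\text{where}\quad\Psi(t)_j=\ln\Big(e^{t_j-\eta\beta_j(t)}+\frac\eta2\Big).\tag{2.3.2}$$
Here $\beta_j=1$ during the first $S/2$ steps, and $\beta_j=\frac12+\kappa\ell_j$ during the last $S/2$ steps. More generally, let $\Psi_w$ be the map obtained by replacing $\eta/2$ with $\eta w_j^2/2$ in the $j$-th coordinate.

The next lemma is the step of our induction on angles. It holds for both choices of $\beta$.

**(2.4) Lemma.** *Suppose that $\eta\le\cos^2\theta$.*

1. *If $t\in\Pi_\theta$ and $|\arg w_j|\le\theta/2$ for all $j$, then $t-\eta\beta(t)\in\Pi_\theta$ and $\Psi_w(t)\in\Pi_\theta$. Furthermore,*
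$$\operatorname{Im}\Psi(t)_j=\alpha_j\operatorname{Im}\big(t_j-\eta\beta_j(t)\big)\qquad\text{for some}\quad0\le\alpha_j\le1.$$
2. *For $t,t'\in\mathbb R^n$, we have $\|\Psi(t)-\Psi(t')\|_1\le\|t-t'\|_1$.*

*Proof.* For $\beta_j=1$, the first inclusion is clear. For the other choice, Part (1) of Lemma 2.2 gives
$$\operatorname{Im}(t_j-\eta\beta_j)\le y_j+\frac{\eta\kappa}{4\cos^2\theta}(\theta-y_j)\le\theta,$$
and similarly $\operatorname{Im}(t_j-\eta\beta_j)\ge-\theta$. Thus both $e^{t_j-\eta\beta_j}$ and $\eta w_j^2/2$ have arguments in $[-\theta,\theta]$, and so does their sum. Adding a positive real number moves the argument towards $0$ without changing its sign. This proves Part (1).

The Jacobian of $t\mapsto t-\eta\beta(t)$ is $I$ or $I-\eta\kappa H$. By Part (2) of Lemma 2.2, it has non-negative entries and column sums at most $1$. The function $s\mapsto\ln(e^s+\eta/2)$ is 1-Lipschitz. Part (2) follows. ∎

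To identify the distribution of $x^S$, we consider the diffusion
$$dY=-\nabla U(Y)\,d\tau+\sqrt2\,dB,\qquad\text{where}\quad-\partial_jU=\tfrac12e^{-t_j}-\tfrac12-\kappa\ell_j\tag{2.4.1}$$
and $B$ is the standard Brownian motion in $\mathbb R^n$. The $j$-th coordinate of the drift lies between $\frac12e^{-t_j}-1$ and $\frac12e^{-t_j}$, so there is no explosion.

Let $P_\tau$ be the semigroup of the diffusion and let $\mathcal L=\Delta-\langle\nabla U,\nabla\rangle$ be its generator. We use the following standard facts, see [BGL14]. The semigroup is symmetric and ergodic in $L^2(\mu_\kappa)$. Its Dirichlet form is $\int\langle\nabla\cdot,\nabla\cdot\rangle\,d\mu_\kappa$, with domain $H^1(\mu_\kappa)$. Solutions of $\partial_\tau u=\mathcal Lu$ are smooth for $\tau>0$.

Let $\lambda$ be the probability measure on $\mathbb R^n$ with density $\prod_j\frac12\exp\{-t_j-\frac12e^{-t_j}\}$. Under $\lambda$, the variables $e^{-t_j}$ are independent and exponential with mean $2$.

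**(2.5) Lemma.** *Let $\varphi:\mathbb R^n\to\mathbb R$ be a smooth function with $|\partial_j\varphi|\le1$ for all $j$. Then*
$$\Big|\int P_T\varphi\,d\lambda-\int\varphi\,d\mu_\kappa\Big|\le8n\,e^{-T/16}.$$

*Proof.* Fix the path $B$. The Jacobian $J$ of $Y(\tau)$ with respect to $Y(0)$ satisfies $J'=-(\operatorname{Hess}U)J$, where
$$\operatorname{Hess}U=\operatorname{diag}\big(\tfrac12e^{-t_j}\big)+\kappa H.$$
By Part (2) of Lemma 2.2, $J$ has non-negative entries and column sums at most $1$. Hence

$(\ast)$ the map $Y(0)\mapsto Y(\tau)$ preserves the coordinatewise order and does not increase $\ell^1$ distances.

In particular, the coordinates of $v_\tau=\nabla P_\tau\varphi=\mathbf E\,J^T\nabla\varphi(Y(\tau))$ are bounded by $1$ in absolute value.

Let $h=d\lambda/d\mu_\kappa$. Then
$$\partial_j\ln h=\kappa\ell_j-\tfrac12\in[-\tfrac12,0].$$
Start the diffusion from $\lambda$. By symmetry, $Y(\sigma)$ has density $P_\sigma h$ with respect to $\mu_\kappa$. By $(\ast)$, this function is non-increasing in every coordinate. So the Lebesgue density $p$ of $Y(\sigma)$ satisfies
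$$\partial_j\ln p\le\tfrac12e^{-t_j}-\tfrac12.$$
For a bounded smooth function $u$, the inequality $2u\,\partial_ju\le\frac14u^2+4(\partial_ju)^2$ now gives
$$\partial_j(u^2p)\le\Big(4(\partial_ju)^2+\tfrac12e^{-t_j}u^2-\tfrac14u^2\Big)p.$$
On almost every line parallel to the $j$-th axis, $u^2p$ is integrable, so it tends to $0$ along suitable sequences in both directions. Integrating, we obtain
$$\int u^2p\le16\int\Big((\partial_ju)^2+\tfrac12e^{-t_j}u^2\Big)p.\tag{2.5.1}$$

Differentiating the equation $\partial_\tau P_\tau\varphi=\mathcal LP_\tau\varphi$ and using that $H$ is positive semidefinite, we get
$$(\mathcal L-\partial_\tau)|v_\tau|^2=2|\nabla v_\tau|^2+2\langle(\operatorname{Hess}U)v_\tau,v_\tau\rangle\ge2\sum_j\Big((\partial_jv_{\tau,j})^2+\tfrac12e^{-t_j}v_{\tau,j}^2\Big).$$
Fix $\tau$ and let $D(\sigma)=\mathbf E|v_{\tau-\sigma}(Y(\sigma))|^2$ for $0\le\sigma\le\tau$. We apply Itô's formula to the bounded process $|v_{\tau-\sigma}(Y(\sigma))|^2$, and then (2.5.1) to each coordinate of $v_{\tau-\sigma}$. This gives
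$$D(\sigma_2)-D(\sigma_1)\ge\frac18\int_{\sigma_1}^{\sigma_2}D(\sigma)\,d\sigma\qquad\text{for}\quad\sigma_1\le\sigma_2.$$
Since $D$ is continuous and $D(\tau)\le n$, we conclude that
$$\int|v_\tau|^2\,d\lambda=D(0)\le ne^{-\tau/8}.$$

Both $h$ and $\varphi$ belong to $H^1(\mu_\kappa)$. Therefore,
$$\Big|\frac d{d\tau}\int P_\tau\varphi\,d\lambda\Big|=\Big|\int\langle\nabla\ln h,v_\tau\rangle\,d\lambda\Big|\le\frac n2e^{-\tau/16}.$$
By ergodicity, $\int P_\tau\varphi\,d\lambda\to\int\varphi\,d\mu_\kappa$ as $\tau\to\infty$. It remains to integrate over $\tau\ge T$. ∎

**(2.6) Lemma.** *For $\varphi$ as in Lemma 2.5, the iteration (2.3.2) satisfies*
$$\Big|\mathbf E\,\varphi(x^S)-\int\varphi\,d\mu_\kappa\Big|=O(N^{-2}).$$

*Proof.* Consider the diffusion with noise $\sqrt2\,dB$ and drift $b_j=\frac12e^{-t_j}-\beta_j$. We take $\beta_j=1$ during the time interval $[0,T]$, and $\beta_j=\frac12+\kappa\ell_j$ during $[T,2T]$. Let $X$ and $Y$ be its solutions with the same $B$, where $X(0)=0$ and $Y(0)$ has distribution $\lambda$ and is independent of $B$.

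The measure $\lambda$ is stationary during the first interval. So by Lemma 2.5,
$$\Big|\mathbf E\,\varphi(Y(2T))-\int\varphi\,d\mu_\kappa\Big|=O(N^{-2}).\tag{2.6.1}$$

Next we compare $X$ with $Y$. Fix $j$ and let $W(\sigma)=\sqrt2B_j(\sigma)-\sigma$. For $\beta_j=1$, the solution starting at $y$ is
$$\sigma\longmapsto W(\sigma)+\ln\big(e^y+I(\sigma)\big),\qquad\text{where}\quad I(\sigma)=\frac12\int_0^\sigma e^{-W(s)}\,ds.\tag{2.6.2}$$
Since $\ln(1+s)\le\sqrt s$ for $s\ge0$, it follows that
$$|X_j(T)-Y_j(T)|\le\big(1+e^{Y_j(0)}\big)^{1/2}I(T)^{-1/2}.$$
The two factors are independent, and the first has finite expectation. By Jensen's inequality,
$$\mathbf E\,I(T)^{-1/2}\le\sqrt2\int_{T-1}^T\mathbf E\,e^{W(s)/2}\,ds=O(e^{-T/4}).$$
Applying $(\ast)$ during the second interval, we get
$$\mathbf E\|X(2T)-Y(2T)\|_1=O(ne^{-T/4}).\tag{2.6.3}$$

Finally, we compare $X$ with the iteration. Since $\beta_j\le1$ at all times, $X_j$ is bounded below by (2.6.2) with $y=0$. Using Jensen's inequality again, we have
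$$e^{-X_j(\sigma)}\le e^{-W(\sigma)}\ \text{ for }\sigma\le1,\qquad e^{-X_j(\sigma)}\le2\int_{\sigma-1}^\sigma e^{W(s)-W(\sigma)}\,ds\ \text{ for }\sigma\ge1.$$
Hence $\mathbf E\,e^{-2X_j(\sigma)}=O(1)$. Consequently, $\mathbf E|X_j(\sigma)-X_j(m\eta)|^2=O(\eta)$ for $m\eta\le\sigma\le(m+1)\eta$. We also have
$$|b_j(t)-b_j(t')|\le\tfrac12\big(e^{-t_j}+e^{-t'_j}\big)|t_j-t'_j|+\tfrac18\|t-t'\|_1$$
and
$$\Psi(t)_j=t_j+\eta b_j(t)+O\big(\eta^2(1+e^{-2t_j})\big).$$
Let $\xi^m$ be the discretization, as in Section 2.3, of $\sqrt2\big(B((m+1)\eta)-B(m\eta)\big)$. The estimates above, the Cauchy–Schwarz inequality and (2.3.1) give
$$\mathbf E\big\|X((m+1)\eta)-\Psi(X(m\eta))-\xi^m\big\|_1=O(n^2\eta^{3/2}).$$
By Part (2) of Lemma 2.4, these errors at most add up. Thus
$$\mathbf E\|X(2T)-x^S\|_1=O(Tn^2\sqrt\eta)=O(N^{-2}).$$
Since $\varphi$ is 1-Lipschitz in the $\ell^1$ norm, this bound, (2.6.1) and (2.6.3) complete the proof. ∎

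## 3. Proof of Theorem 1.1

In this section, $\theta=\pi/4$.

A *block* is a set of at most $1/(4\eta)$ consecutive steps of the iteration. Fix a block, and give the noise outside it arbitrary real values in $[-1,1]$. Then $f(x^S)$ becomes a function $F(\xi)$ of the noise $\xi=(\xi^m_j)$ inside the block. We allow $\xi$ to be complex and use the norm
$$\|\xi\|=\max_j\ \max_{m_1\le m_2}\Big|\sum_{m=m_1}^{m_2}\xi_j^m\Big|,$$
where $m_1$ and $m_2$ range over the block.

**(3.1) Lemma.** *The function $F$ is holomorphic in the ball $\|\xi\|<1/2$. Let $F_{<k}$ be the sum of the terms of degree less than $k$ in its Taylor expansion at $0$. Then for every real $\xi$ with entries in $[-1,1]$,*
$$|F(\xi)-F_{<k}(\xi)|\le15\,nS\,(4\|\xi\|)^k.$$

*Proof.* Let $\|\xi\|<1/2$. We prove by induction on $m$ that $x^m\in\Pi_\theta$.

Up to the first step $m_0$ of the block, the points $x^m$ are real. Suppose that $m$ is in the block and that $x^{m_0},\dots,x^m\in\Pi_\theta$. Fix $j$ and let $y_i=\operatorname{Im}x^i_j$. By Lemmas 2.2 and 2.4, for $m_0\le i\le m$ we have
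$$y_{i+1}=\alpha_i(y_i+e_i)+\operatorname{Im}\xi^i_j,\qquad\text{where}\quad0\le\alpha_i\le1\ \text{ and }\ |e_i|\le\eta.$$
Therefore,
$$y_{m+1}=\sum_{i=m_0}^mc_i\big(\alpha_ie_i+\operatorname{Im}\xi^i_j\big),\qquad\text{where}\quad c_i=\alpha_{i+1}\cdots\alpha_m.$$
We have $0\le c_{m_0}\le\dots\le c_m=1$. Summation by parts shows that $\sum_ic_i\xi^i_j$ is a convex combination of the sums $\xi_j^i+\dots+\xi_j^m$. Hence
$$|y_{m+1}|\le\frac14+\|\xi\|<\frac\pi4.$$

After the block the noise is real, and Lemma 2.4 keeps the points in $\Pi_\theta$ for all the remaining steps. This completes the induction. The maps $\Psi$ and the function $f$ are holomorphic in a neighborhood of $\Pi_\theta$, so $F$ is holomorphic in the ball.

For $t\in\Pi_\theta$ and $s=t_j-\eta\beta_j(t)$, we have $|e^s|\le|e^s+\eta/2|\le|e^s|+\eta/2$. Hence
$$|\operatorname{Re}\Psi(t)_j|\le|\operatorname{Re}t_j|+2\eta,$$
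and so $|\operatorname{Re}x^m_j|\le2S$ for all $m$ and $j$. By Lemma 2.2, $|f(t)|\le\sqrt2\,\|t\|_1$ on $\Pi_\theta$. It follows that $|F|\le5nS$, both in the ball and at all real $\xi$ with entries in $[-1,1]$.

By Cauchy's inequality, the homogeneous part $F_i$ of degree $i$ satisfies
$$|F_i(\xi)|\le5nS\,(2\|\xi\|)^i\qquad\text{for all }\xi.$$
If $\|\xi\|\le1/4$, we sum over $i\ge k$ and get $|F-F_{<k}|\le10nS\,(2\|\xi\|)^k$. If $\|\xi\|>1/4$, then $|F|\le5nS\,(4\|\xi\|)^k$ and $|F_{<k}|\le10nS\,(4\|\xi\|)^k$. The lemma follows in both cases. ∎

Let $k$ be the smallest even integer with $30n^2S^42^{-k}\le N^{-2}$, so that $k=O(\ln N)$. We split the $S$ steps into $O(Tk)=O(\ln^2N)$ blocks of at most $1/(128k\eta)$ steps each.

**(3.2) Lemma.** *Let $\tilde x^S$ be the outcome of the iteration with the following noise: every $\xi^m_j$ has the same distribution as before, the variables within a block are $k$-wise independent, and different blocks are independent. Then*
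$$|\mathbf E f(\tilde x^S)-\mathbf Ef(x^S)|\le N^{-2}.$$

*Proof.* We replace the fully independent noise by the $k$-wise independent noise one block at a time. At each replacement, we condition on the noise in the other blocks. The polynomial $F_{<k}$ has the same expectation under both distributions.

Under either distribution, the $k$-th moment of $\xi_j^{m_1}+\dots+\xi_j^{m_2}$ is the same as for independent summands. Since $\gamma$ is symmetric and $|\gamma|\le|g|$, this moment does not exceed the $k$-th moment of a centered Gaussian variable of variance $1/(64k)$, which is at most $8^{-k}$. Hence
$$\mathbf E\|\xi\|^k\le nS^28^{-k}.$$
By Lemma 3.1, $\mathbf E|F-F_{<k}|\le15n^2S^32^{-k}$ under either distribution. So one replacement changes the expectation by at most $30n^2S^32^{-k}$. There are at most $S$ replacements. ∎

### (3.3) Proof of Theorem 1.1

Let $m(\kappa)=\int f\,d\mu_\kappa$. Differentiating in $\kappa$, we get
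$$\ln\int e^{-f/2}\,d\nu^n=-\int_0^{1/2}m(\kappa)\,d\kappa.\tag{3.3.1}$$
The function $m$ is non-increasing, since $-m'(\kappa)$ is the variance of $f$ under $\mu_\kappa$.

Under $\mu_\kappa$, the conditional density of $t_j$ given the other coordinates has logarithmic derivative between $\frac12e^{-t_j}-1$ and $\frac12e^{-t_j}-\frac12$. So $t_j$ lies stochastically between a marginal of $\lambda$ and $\nu$. As $|f(t)|\le\|t\|_1$ for real $t$, we have $|m(\kappa)|=O(n)$. Hence the Riemann sum with $N$ equally spaced nodes approximates (3.3.1) within $O(n/N)$.

We choose $N=\lceil Cn/\epsilon\rceil$ for a large absolute constant $C$. By (2.1.1), it now suffices to compute $m(\kappa)$ within $O(N^{-2})$ at each node. By Lemma 2.6 with $\varphi=f$ and Lemma 3.2, it suffices to compute $\mathbf Ef(\tilde x^S)$ to that accuracy.

To generate the noise of a block, we evaluate a uniformly random polynomial of degree less than $k$ over the field with $2^q$ elements at distinct points, one for each pair $(m,j)$. This is possible because $2^q\ge nS$. The values are uniform and $k$-wise independent, and each determines a copy of $\gamma$. One block uses $kq=O(\ln^2N)$ bits, so all the blocks together use $O(\ln^4N)$ bits. The algorithm runs the iteration for every choice of these bits and averages $f(\tilde x^S)$.

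It remains to account for the precision. By Part (2) of Lemma 2.4, rounding errors at most add up, so it suffices to perform each step with error $N^{-C'}$ for an absolute constant $C'$. The coordinates of the points are $O(S)$. Hence each $e^{x_j^m}$ can be approximated within relative error $N^{-C'-2}$ by a rational number with $N^{O(1)}$ bits. This perturbs each coordinate of $x^m$ by at most $N^{-C'-2}$, and the functions $f$ and $\ell_j$ are 1-Lipschitz in the $\ell^1$ norm. At the perturbed point, $\ell_j$ and $e^f$ are computed exactly by rational linear algebra.

The field and the table of values of $\gamma$ are constructed in $N^{O(1)}$ time. Thus one run takes $(NL)^{O(1)}$ time, and the theorem follows. ∎

## 4. Proof of Theorem 1.2

Fix $0<\theta<\pi/2$ and $\kappa=1/2$. Let
$$\Omega=\{w:\ w_j\ne0,\ |\arg w_j|<\theta/2\ \text{ for all }j\}.$$
For $w\in\Omega$ and $N$ so large that $\eta\le\cos^2\theta$, consider the iteration
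$$z^0=(2\ln w_1,\dots,2\ln w_n),\qquad z^{m+1}=\Psi_w(z^m)+\xi^m,$$
with the real noise of Section 2.3. By Lemma 2.4 and induction on $m$, we have $z^m\in\Pi_\theta$ for all $m$. Hence the function
$$R_{N,j}(w)=\mathbf E\,\ell_j(z^S)$$
is holomorphic in $\Omega$, and Lemma 2.2 gives $|R_{N,j}|\le1/\cos\theta$.

Suppose that $w$ is real and positive. Then $z^m-z^0$ is the iteration (2.3.2) for the vectors $w_1a_1,\dots,w_na_n$. Let $\mu^w$ be the measure $\mu_{1/2}$ for these vectors. By Lemma 2.6 and (2.1.1),
$$\lim_{N\to\infty}R_{N,j}(w)=\int\ell_j(t+z^0)\,d\mu^w(t)=-\frac{w_j}{Z(w)}\,\frac{\partial Z}{\partial w_j}.$$

A holomorphic function in $\Omega$ is determined by its values at positive $w$. So by Montel's theorem, $R_{N,j}$ converges throughout $\Omega$ to a holomorphic function $R_j$ with $|R_j|\le1/\cos\theta$, and
$$w_j\frac{\partial Z}{\partial w_j}=-R_j\,Z\qquad\text{in}\quad\Omega.$$

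Given $w\in\Omega$, let $w_j(s)=|w_j|e^{is\arg w_j}$ for $0\le s\le1$. Solving the linear differential equation along this path, we obtain
$$Z(w)=Z(|w_1|,\dots,|w_n|)\exp\Big\{-i\sum_{j=1}^n(\arg w_j)\int_0^1R_j(w(s))\,ds\Big\}.$$
This proves (1.2.1). Since $\theta<\pi/2$ is arbitrary, $Z(w)\ne0$ whenever $|\arg w_j|<\pi/4$ for all $j$. ∎

## 5. Optimality

### (5.1) The angle

We show that for every $\delta>0$ there are vectors $a_j$ and weights $w_j$ with $|\arg w_j|<\pi/4+\delta$ such that $Z(w)=0$, with $Q=0$.

Let $m=2k-1$. For $x_0\in\mathbb R^2$ and $x_1,x_2\in\mathbb R^m$, consider
$$Z_k(w_1,w_2)=\int\exp\big\{-w_1\|(x_0,x_1)\|_2-w_2\|(x_0,x_2)\|_2\big\}\,dx_0\,dx_1\,dx_2.$$
The Euclidean norm of $y$ is proportional to the average of $|\langle a,y\rangle|$ over unit vectors $a$. Replacing this average by Riemann sums, we represent $Z_k$ as a locally uniform limit of functions $Z$ in which every weight equals $w_1$ or $w_2$. By the Hurwitz Theorem, it suffices to find zeros $\phi_k\to\pi/4$ of the functions $\phi\mapsto Z_k(e^{i\phi},e^{-i\phi})$, which are holomorphic for $|\operatorname{Re}\phi|<\pi/2$.

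Let $g_1,g_2$ be independent standard Gaussian variables. Arguing as in Section 2.1 and then passing to polar coordinates in $(g_1,g_2)$, we get
$$Z_k(w_1,w_2)=\frac{C_k}{(w_1w_2)^m}\,\mathbf E\,\frac{|g_1g_2|^{m+2}}{w_1^2g_2^2+w_2^2g_1^2}=\frac{C'_k}{(w_1w_2)^m}\int_{-1}^1\frac{(1-v^2)^k\,dv}{w_1^2(1-v)+w_2^2(1+v)}$$
for some positive $C_k$ and $C_k'$. This holds for positive $w_1,w_2$, and hence whenever $|\arg w_1|,|\arg w_2|<\pi/4$. So for $0<\phi<\pi/4$,
$$Z_k(e^{i\phi},e^{-i\phi})=\frac{iC'_k}{2\sin2\phi}\,\Phi_k\big(-i\sqrt k\cot2\phi\big),\tag{5.1.1}$$
where
$$\Phi_k(z)=\int_{-\sqrt k}^{\sqrt k}\frac{(1-u^2/k)^k}{u-z}\,du\qquad\text{for}\quad\operatorname{Im}z<0.$$

For $R<\sqrt k$, we continue $\Phi_k$ to the disc $|z|<R$ by replacing the part $[-R,R]$ of the contour with the upper semicircle. By dominated convergence, $\Phi_k$ converges locally uniformly to the entire function $\Phi$ that continues $\int_{\mathbb R}e^{-u^2}(u-z)^{-1}\,du$ from the lower half-plane.

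The same contour shows that $\Phi$ has order at most $2$. If $\Phi$ had no zeros, it would be the exponential of a polynomial. This is impossible, since $z\Phi(z)\to-\sqrt\pi$ as $z\to-i\infty$. By the Hurwitz Theorem, for all large $k$ the function $\Phi_k$ has a zero $z_k$, and the sequence $z_k$ can be chosen bounded. Continuing (5.1.1) analytically, we obtain zeros $\phi_k=\pi/4+O(k^{-1/2})$, as required.

### (5.2) Questions

Can the algorithm of Theorem 1.1 be made polynomial? Is there a similar algorithm for central sections of the cube, which would cover all centrally symmetric polytopes given by their facets? Our proof does not extend to the cube, because the indicator of an interval is not a mixture of centered Gaussian densities.

## 6. Proof of Corollary 1.3

For $p=1$, the corollary is a case of Theorem 1.1. For $1<p\le2$, we embed $\ell^p$ into $\ell^1$ explicitly, following Indyk [In06]. Implied constants in this section may depend on $p$.

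We use the following result of Nisan [Ni92].

**(6.1) Theorem.** *For integers $n\ge2$, $q\geq 1$, $W\ge1$ and for $0<\delta<1$, there is a map $\{0,1\}^r\to(\{0,1\}^q)^n$, computable in polynomial time, with*
$$r=O\big((q+\ln(nW/\delta))\ln n\big)$$
*and with the following property. Consider a branching program of width $W$ that reads $n$ words of $q$ bits, once each and in order. The distributions of its final state on a uniform input and on the image of a uniform seed are within total variation distance $\delta$.*

### (6.2) The embedding

Let $\zeta_1,\dots,\zeta_n$ be independent symmetric $p$-stable variables, normalized by $\mathbf E|\zeta_j|=1$. Then
$$\mathbf E\Big|\sum_jy_j\zeta_j\Big|=\|y\|_p\qquad\text{for}\quad y\in\mathbb R^n.$$
Let $\delta>0$ be the reciprocal of a large integer. We have $\mathbf P(|\zeta_j|>s)=O(s^{-p})$. So by truncating and rounding, we can couple $\zeta_j$ with a variable $\tilde\zeta_j$ such that:

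- $\tilde\zeta_j$ is generated from $O(\ln(1/\delta))$ random bits;
- $\tilde\zeta_j$ is a multiple of $\delta$, bounded in absolute value by an integer $R=\delta^{-O(1)}$;
- $\mathbf E|\zeta_j-\tilde\zeta_j|=O(\delta)$.

The required probabilities are computed by numerical Fourier inversion in $\delta^{-O(1)}$ time.

Let $\|y\|_p=1$, and let $y'$ be obtained by rounding the coordinates of $y$ to the nearest multiples of $\delta/R$. The sums $\sum_jy_j\tilde\zeta_j$ and $\sum_jy'_j\tilde\zeta_j$ always differ by at most $n\delta$. The latter is $O(nR)$, and it is computed by a branching program of width $(n/\delta)^{O(1)}$.

We apply Theorem 6.1 with error $\delta/R$, so that $r=O(\ln^2(n/\delta))$. Let $E$ be the $2^r\times n$ matrix whose rows are the vectors $2^{-r}(\tilde\zeta_1,\dots,\tilde\zeta_n)$ produced by the $2^r$ seeds. The matrix $E$ does not depend on $y$, and by homogeneity
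$$\|Ey\|_1=\big(1+O(n\delta)\big)\|y\|_p\qquad\text{for all}\quad y\in\mathbb R^n.$$

Let $A$ be the matrix with rows $a_j^T$. We choose $1/\delta=\lceil Cn^2/\epsilon\rceil$ for a large constant $C$. Since $d\le n$, the volumes of $\{x:\|EAx\|_1\le1\}$ and $\{x:\|Ax\|_p\le1\}$ agree within relative error $\epsilon/2$. The matrix $EA$ has $\exp\{O(\ln^2(n/\epsilon))\}$ rows. Applying Theorem 1.1 to its non-zero rows, with error $\epsilon/2$, completes the proof. ∎
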